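# Determinants of Dolbeault Laplacians and spin-½ bosonization for arbitrary conical metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact anomaly formula for the determinant of the Dolbeault Laplacian in any holomorphic line bundle over a compact Riemann surface. The surface metric may be curved and may have arbitrary cone angles, and the bundle metric may have power singularities. We deduce the spin-½ bosonization formula, with an explicit constant, for all cone angles, all spin structures and all flat twists. This extends the theorem of Kokotov and Korikov, which treats translation surfaces with cone angles $4\pi$ and no zero modes, and it evaluates the constant left undetermined there.

## 1. Previous results

Let $X$ be a compact Riemann surface of genus $g$, with canonical bundle $K$, normalized holomorphic differentials $\omega_1,\dots,\omega_g$ and period matrix $\mathbb B$. For a conformal metric $m$ with scalar (Friedrichs) Laplace–Beltrami operator $\Delta_{\rm sc}$, put
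$$\mathcal Z(m)=\frac{\det'\Delta_{\rm sc}}{\operatorname{Area}(X,m)\,\det\operatorname{Im}\mathbb B}.$$
For a line bundle $L$ of degree $g-1$, let $\theta_L$ be the theta function whose real characteristics describe $L$ relative to the Riemann divisor class. We write $\zeta_R$ and $\zeta_H$ for the Riemann and Hurwitz zeta functions.

**Smooth metrics.** Let $m$ be the Arakelov metric (a round metric if $g=0$). Let $L$ be a spin bundle tensored with a flat unitary line bundle, with the induced metric and with $h^0(L)=0$. Its Dolbeault Laplacian $\Delta=2\bar\partial^*\bar\partial$ satisfies the Bost–Nelson formula [BN]
$$\det\Delta=c_*^{\,g-1}\,\mathcal Z(m)^{-1/2}\,|\theta_L(0)|^2,\qquad c_*=2\sqrt\pi\,e^{6\zeta_R'(-1)-1/4}.\tag{1}$$
The constant is due to Gillet–Soulé, Jorgenson and Wentworth. We take it from the bosonization formula in the introduction of [W]. In degree $g-1$ it is given there as $(2\pi)^{g+1}e^{c_g/4}$, with $c_g=-8\log2\pi+(g-1)(24\zeta_R'(-1)-1-2\log\pi)$.

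**Conical metrics, trivial bundle.** Kokotov and Korotkin [KK1] proved $\mathcal Z(|\omega|^2)=\mathrm{const}\,|\tau_B|^2$, where $\omega$ is a holomorphic one-form with simple zeros and $\tau_B$ is the Bergman tau function. Kalvin [Ka] proved the anomaly formula for $\Delta_{\rm sc}$ for arbitrary cone angles, with explicit constants.

**Conical metrics, spin bundles.** Kokotov and Korikov [KK2, Theorem 3.7] proved
$$\det\Delta_S=c\,|\theta_L(0)|^2\,|\tau_B|^{-1}\tag{2}$$
for their Szegő extension $\Delta_S$. Here $m=|\omega|^2$, the zeros of $\omega$ are simple, and $L$ is an even spin bundle with $h^0(L)=0$. The constant $c$ is not determined. Their Remark 3.8 asks whether (2) can be derived from the smooth formula.

Related work treats $K^2$ with cone angles $3\pi$ [Ko], hyperbolic orbifolds [FP, TZ], and comparisons between self-adjoint extensions of the scalar Laplacian [HK, Li]. I know of no earlier anomaly formula for general line bundles, and no bosonization formula, for general cone angles.

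## 2. New results

### Conical pairs

Fix points $P_1,\dots,P_n\in X$ with complement $X^\circ$, and a holomorphic line bundle $L\to X$. Let $m$ be a conformal metric and $h$ a Hermitian metric on $L$, both smooth on $X^\circ$. In a holomorphic coordinate $x$ and a holomorphic frame $e$, write
$$m=e^{2\varphi}|dx|^2,\qquad |e|_h^2=e^{2\vartheta-\varphi}.$$
With $\nabla^2$ the Euclidean Laplacian, the forms $R=-\nabla^2\varphi\,d^2x$ and $F=-\nabla^2\vartheta\,d^2x$ are globally defined on $X^\circ$. They are the Gaussian curvature form and the curvature form of $L\otimes K^{-1/2}$.

Call a function on a punctured disc *small* if, for some $\varepsilon\in(0,1]$ and every $k\ge0$, its derivatives of order $k$ are $O(|x|^{\varepsilon-k})$. The pair $(m,h)$ is *conical* if, in a coordinate centred at each $P_j$,
$$\varphi=\beta_j\log|x|+\text{const}+\text{small},\qquad \vartheta=\delta_j\log|x|+\text{const}+\text{small},\tag{3}$$
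with $\gamma_j:=1+\beta_j>0$. The cone angle is $2\pi\gamma_j$. Flat, spherical and hyperbolic cone metrics are included. Put
$$a_j=\tfrac{1+\gamma_j}2-\delta_j,\qquad b_j=\tfrac{1+\gamma_j}2+\delta_j .$$
The pair is *adapted* to $L$ if all $a_j$ and $b_j$ are positive.

The metric induced by $m$ on a spin bundle has $\delta_j=0$, so it is always adapted. Replacing $L$ by $L(P_j)$ replaces $(a_j,b_j)$ by $(a_j+1,b_j-1)$. Hence every conical pair is adapted to some modification of $L$ at the $P_j$, for instance the one with $0<a_j\le1$.

### The operator

Put $\sigma=\varphi/2+\vartheta$ and $\tau=\varphi/2-\vartheta$. Near $P_j$ we have $e^\sigma\asymp|x|^{b_j-1}$ and $e^\tau\asymp|x|^{a_j-1}$. Let $\mathcal H^+$ and $\mathcal H^-$ be the $L^2$ spaces of sections and of $L$-valued $(0,1)$-forms, with norms
$$\|fe\|^2=\int|f|^2e^{2\sigma}d^2x,\qquad \|f\,d\bar x\otimes e\|^2=\int|f|^2e^{-2\tau}d^2x .$$
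For an adapted pair, let $\mathcal C$ be the space of smooth sections of $L$ over $X$ that are holomorphic near each $P_j$. Define
$$D=\text{closure of }2\bar\partial|_{\mathcal C},\qquad \Delta=D^*D.$$
Section 3 shows that $\Delta/4=\Delta_S$ in the setting of (2), and that $\Delta$ is the Friedrichs extension when all $a_j\le1$.

Let $\zeta(s)$ be the zeta function of the nonzero eigenvalues of $\Delta$. Fix bases $(s_i)$ of $H^0(L)$ and $(s_i^\vee)$ of $H^0(K\otimes L^{-1})$. The latter space has the norm $\|f\,dx\otimes e^{-1}\|^2=\int|f|^2e^{2\tau}d^2x$. Put
$$Q_L(m,h)=\frac{e^{-\zeta'(0)}}{\det\langle s_i,s_j\rangle\,\det\langle s^\vee_i,s^\vee_j\rangle}.$$

### The local constant

Let $\zeta_2(s,w)=\sum_{l,l'\ge0}(w+l+\gamma l')^{-s}$ be the Barnes double zeta function, and put $\Xi(w)=\partial_s\zeta_2(0,w)$. With $\beta,a,b$ related to $\gamma,\delta$ as above, define
$$C(\gamma,\delta)=-\Xi(a)-\Xi(b)+2\zeta_R'(-1)+\frac{\delta^2-\beta^2/12}{\gamma}\log2+\frac\beta{12}.$$

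### Statements

Let $(m_0,h_0)$ be any smooth pair, and let $r_j$ be the $m_0$-distance to $P_j$. The differences $p=\varphi-\varphi_0$ and $q=\vartheta-\vartheta_0$ are functions on $X^\circ$. Define $p_j,q_j$ by
$$p=\beta_j\log r_j+p_j+o(1),\qquad q=\delta_j\log r_j+q_j+o(1).$$

**Theorem 1 (anomaly formula).** For every adapted conical pair, $\Delta$ has discrete spectrum. Its zeta function continues meromorphically to a half-plane containing $0$, is regular at $0$, and satisfies
$$\zeta(0)=\frac{g-1}6-\frac{h^0(L)+h^1(L)}2+\sum_j\frac{\delta_j^2-\beta_j^2/12}{2\gamma_j}.\tag{4}$$
Moreover,
$$\begin{aligned}\log\frac{Q_L(m,h)}{Q_L(m_0,h_0)}={}&\frac1{24\pi}\int_{X^\circ}p\,(R+R_0)-\frac1{2\pi}\int_{X^\circ}q\,(F+F_0)\\&+\sum_j\Big[\delta_jq_j-\frac{\delta_j^2+\beta_j/12}{\gamma_j}\,p_j+C(\gamma_j,\delta_j)\Big].\end{aligned}\tag{5}$$

For the trivial bundle with $|1|_h=1$ one has $\delta_j=\beta_j/2$. In that case (5) is Kalvin's formula for closed surfaces [Ka, Theorem 1.1(1)], constant included. His result is not used in the proof.

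Now let $\deg L=g-1$, and write $s_is_j^\vee=\sum_kc_{ij}^k\omega_k$. For generic $\xi\in\mathbb C^g$ put
$$\Theta(L)=\lim_{t\to0}\frac{|\theta_L(t\xi)|^2}{\big|\det\big(2\pi t\sum_kc^k_{ij}\xi_k\big)\big|^2}.$$
The proof below shows that this limit exists and is independent of $\xi$. If $h^0(L)=0$, then $\Theta(L)=|\theta_L(0)|^2$.

**Theorem 2 (bosonization).** Let $\deg L=g-1$, and let $(m,h)$ be an adapted conical pair with $F=0$ on $X^\circ$. Let $q$ be a harmonic function on $X^\circ$ with $q=\delta_j\log|x_j|+q_j^*+o(1)$ at $P_j$, where the coordinate $x_j$ is chosen so that $m\sim|x_j|^{2\beta_j}|dx_j|^2$. Then
$$Q_L(m,h)=c_*^{\,g-1}\,\mathcal Z(m)^{-1/2}\,\Theta(L)\prod_jB(\gamma_j,\delta_j)\,e^{\delta_jq_j^*},\tag{6}$$
where $\log B(\gamma,\delta)=C(\gamma,\delta)+\tfrac12C(\gamma,\beta/2)$.

In particular, (6) holds with all $\delta_j=0$ for every conical metric and every spin structure, even or odd, twisted by any flat unitary line bundle.

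**Corollary 3.** Normalize $\tau_B$ by $|\tau_B|^2=\mathcal Z(|\omega|^2)$. Then the constant in (2) is
$$c=\left(2^{1/3}\sqrt\pi\;e^{12\zeta_R'(-1)}\,\frac{\Gamma(1/4)}{\Gamma(3/4)}\right)^{g-1}.$$

The next statement extends the comparison between the holomorphic and Szegő extensions in [KK2] to all angles.

**Corollary 4.** Let $g\ge1$ and $h^1(L)=0$, and let $(m,h)$ be adapted to both $L$ and $L(P_1)$. Choose $x$ and $e$ at $P_1$ so that the constants in (3) vanish. Complete the basis of $H^0(L)$ to a basis of $H^0(L(P_1))$ by a section $s_0=(x^{-1}+O(1))e$. Then, with $\nu=a_1/\gamma_1$,
$$\frac{Q_{L(P_1)}(m,h)}{Q_L(m,h)}=\frac{(2\gamma_1)^{2\nu-1}\,\Gamma(\nu)}{2\pi\,\Gamma(1-\nu)}.$$

### Method

We deform a smooth pair into the conical one, letting the angles vary. The contribution of each cone point to the variation is shown to be local. It is then cancelled against that of a spindle whose spectrum we compute exactly.

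The conformal variation argument goes back to Polyakov and Alvarez. For scalar Laplacians, variation of the cone angle appears in [AKR]. The spindle spectrum is known for $\delta=0$ [FM] and in the scalar case [SZ].

## 3. Inverting $D$

Let $\mathfrak S_r$ denote the Schatten classes, with (quasi-)norms $\|\cdot\|_r$. Put $\Omega=\{(a,b):a>0,\ b>0,\ a+b>1\}$.

**Lemma 5.** For $(a,b)\in\Omega$, the operator on $L^2(\{|x|<\varrho\})$ with kernel $|x|^{b-1}|y|^{a-1}/(x-y)$ has $\mathfrak S_3$-norm at most $C\varrho^{a+b-1}$. The constant is locally bounded on $\Omega$.

*Proof.* By scaling we may take $\varrho=1$. Split the operator into dyadic blocks $|x|\sim2^{-i}$, $|y|\sim2^{-j}$.

The Cauchy transform on a disc maps $L^2$ to $H^1$. Its $k$-th singular value is therefore $O(k^{-1/2})$, so it lies in $\mathfrak S_3$. By scaling, a block with $|i-j|\le1$ has $\mathfrak S_3$-norm $O(2^{-j(a+b-1)})$.

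A block with $i\ge j+2$ has Hilbert–Schmidt norm $O(2^{-(i-j)b}2^{-j(a+b-1)})$. The case $j\ge i+2$ is symmetric, with $a$ in place of $b$. These bounds are summable. ∎

Fix a smooth pair $(m_0,h_0)$, with operator $D_0$. Multiplication by $e^{\sigma-\sigma_0}$ and by $e^{\tau_0-\tau}$ identifies $\mathcal H^\pm$ unitarily with $\mathcal H_0^\pm$. Then $D$ becomes the closure of $e^{\tau_0-\tau}D_0e^{\sigma_0-\sigma}$ on the core $e^{\sigma-\sigma_0}\mathcal C$. This operator is closable, since its formal adjoint is defined on $C_c^\infty(X^\circ)$.

Let $S$ be the generalized inverse of $D_0$. Its kernel is smooth off the diagonal, and in a chart it differs from $1/(2\pi(x-y))$ by a smooth kernel. Lemma 5 therefore gives
$$T:=e^{\sigma-\sigma_0}\,S\,e^{\tau-\tau_0}\in\mathfrak S_3 .$$
Put $N^+=e^{\sigma-\sigma_0}\ker D_0$ and $N^-=e^{\tau-\tau_0}\ker D_0^*$. These finite-dimensional spaces lie in $L^2$ because $a_j,b_j>0$. Let $\Pi^\pm$ be the orthogonal projections onto them.

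**Lemma 6.** We have $\ker D=N^+$ and $\operatorname{ran}D=(N^-)^\perp$. The generalized inverse of $D$ is
$$G=(1-\Pi^+)T(1-\Pi^-)\in\mathfrak S_3 .$$

*Proof.* For $v$ in the core, $v-TDv\in N^+$ and $Dv\perp N^-$. Both relations pass to the closure. Since $N^+$ lies in the core, $\ker D=N^+$.

If $f\in C_c^\infty(X^\circ)$ and $f\perp N^-$, then $Tf$ lies in the core and $DTf=f$. Such $f$ are dense in $(N^-)^\perp$, because $N^-$ is finite-dimensional. As $D$ is closed, $DTf=f$ on all of $(N^-)^\perp$. ∎

Thus $\Delta$ has discrete spectrum, and $\sum_{\lambda\ne0}\lambda^{-3/2}<\infty$.

For a spin bundle with the induced metric and $h^0=0$, the kernel of $S$ is, up to sign, $\mathcal S/2\pi$, where $\mathcal S$ is the Szegő kernel. By Lemma 6 the Green function of $\Delta/4$ is
$$\pi^{-2}\int\mathcal S(x,y)\,\overline{\mathcal S(x',y)}\,e^{\varphi(y)}\,d^2y.$$
This is the formula that determines $\Delta_S$ in [KK2].

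If all $a_j\le1$, the weight $e^{-2\tau}$ is bounded near the $P_j$. Logarithmic cutoffs then show that $C_c^\infty(X^\circ)$ is a core for $D$, so $\Delta$ is the Friedrichs extension.

## 4. Variation of the zeta function

A *deformation* is a family $(m_u,h_u)$, $0\le u\le1$, of adapted conical pairs, smooth on $[0,1]\times X^\circ$, with the following properties. The pair $(m_0,h_0)$ is smooth on $X$. In a fixed coordinate and frame at each $P_j$,
$$\varphi_u=u\beta_j\log|x|+\text{small},\qquad\vartheta_u=u\delta_j\log|x|+\text{small},\tag{7}$$
where the remainders and their first two $u$-derivatives are small uniformly in $u$. Note that (7) has no constant terms.

The exponents $(a,b)$ of a deformation stay in a compact subset of $\Omega$. We decrease $\varepsilon$ so that $(a-2\varepsilon,b-2\varepsilon)\in\Omega$ throughout. A dot denotes $\partial_u$. Put
$$\mathcal D=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad V=\begin{pmatrix}\dot\sigma&0\\0&\dot\tau\end{pmatrix},\qquad\Pi=\Pi^+\oplus\Pi^-,\qquad Y_u(t)=\operatorname{Tr}\big(Ve^{-t\mathcal D^2}\big).$$

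**Lemma 7.** For $\operatorname{Re}s>2$, the zeta functions at $u=1$ and $u=0$ satisfy
$$\zeta^{(1)}(s)-\zeta^{(0)}(s)=\frac{2s}{\Gamma(s)}\int_0^1\!\!\int_0^\infty t^{s-1}\big(Y_u(t)-\operatorname{Tr}V\Pi\big)\,dt\,du.\tag{8}$$
The bracket decays exponentially as $t\to\infty$, uniformly in $u$. The product of the two Gram determinants in $Q_L$ has logarithmic derivative $2\operatorname{Tr}V\Pi$.

*Proof.* Work in the fixed spaces $\mathcal H_0^\pm$. Let $r$ be a positive smooth function on $X^\circ$ equal to $|x|$ near each $P_j$. By Lemma 5, $r^{-\varepsilon}T_{u_0}r^{-\varepsilon}\in\mathfrak S_3$. For $u$ near $u_0$, the functions $r^\varepsilon e^{\sigma_u-\sigma_{u_0}}$ and $r^\varepsilon e^{\tau_u-\tau_{u_0}}$ are $C^1$ in $u$ with values in $L^\infty$. Hence $T$ is $C^1$ in $\mathfrak S_3$, and $\dot T=\dot\sigma T+T\dot\tau$.

The spaces $N^\pm$ have $C^1$ bases satisfying $\dot f=\dot\sigma f$ and $\dot f=\dot\tau f$ respectively. By Serre duality, these can be chosen to have the Gram determinants that occur in $Q_L$. This proves the last assertion of the lemma. Differentiating $\Pi f=f$ and $\Pi^2=\Pi$ gives $(1-\Pi)\dot\Pi=(1-\Pi)V\Pi$.

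It follows that $G$ is $C^1$ in $\mathfrak S_3$, and that for $v\perp N^+$ and $w\perp N^-$,
$$\langle\dot Gw,v\rangle=\langle\dot\sigma Gw,v\rangle+\langle w,\dot\tau G^*v\rangle .$$
Choose orthonormal singular vectors with $Gw_k=\lambda_k^{-1/2}v_k$ and $G^*v_k=\lambda_k^{-1/2}w_k$. The operator $A=GG^*$ is $C^1$ in $\mathfrak S_2$, and
$$\langle\dot Av_k,v_k\rangle=2\lambda_k^{-1}y_k,\qquad y_k:=\langle\dot\sigma v_k,v_k\rangle+\langle\dot\tau w_k,w_k\rangle.$$
Since $\dot\sigma G$ and $\dot\tau G^*$ are uniformly bounded, $\|\dot\sigma v_k\|+\|\dot\tau w_k\|\le C\lambda_k^{1/2}$. In particular $Ve^{-t\mathcal D^2}$ is trace class and $|y_k|\le C\lambda_k^{1/2}$.

For a polynomial $f$ with $f(0)=f'(0)=0$, cyclicity of the trace gives
$$\operatorname{Tr}f(A_1)-\operatorname{Tr}f(A_0)=\int_0^1\operatorname{Tr}\big(f'(A)\dot A\big)\,du .$$
Both sides are continuous under uniform convergence of $f''$ on $[0,\max_u\|A\|]$. So the identity holds for $f(\mu)=\mu^s$, and
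$$\zeta^{(1)}(s)-\zeta^{(0)}(s)=2s\int_0^1\sum_k\lambda_k^{-s}y_k\,du .$$
Finally, $Y_u(t)-\operatorname{Tr}V\Pi=\sum_k e^{-t\lambda_k}y_k$. The uniform bound on $\sum_k\lambda_k^{-3/2}$ gives the exponential decay and justifies the Mellin transform. ∎

## 5. The contribution of a cone point is local

In a chart, identify sections and forms isometrically with elements of $L^2(d^2x)$ by multiplying by $e^\sigma$ and $e^{-\tau}$. Then
$$\mathcal D=W^{-1}\begin{pmatrix}0&-2\partial\\2\bar\partial&0\end{pmatrix}W^{-1},\qquad W=\operatorname{diag}(e^\sigma,e^\tau).\tag{9}$$
Let $k_t^\pm\,d^2x$ be the diagonal densities of $e^{-tD^*D}$ and $e^{-tDD^*}$. For smooth pairs, the standard heat expansion [Gi] reads
$$k_t^\pm\,d^2x=\frac{dA}{4\pi t}+\alpha^\pm+O(t),\qquad\alpha^\pm=-\frac R{24\pi}\pm\frac F{4\pi},\tag{10}$$
where $dA$ is the area form. For a deformation, define on $X^\circ$ the density
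$$\mathcal E_t=\dot\sigma\Big(k_t^+d^2x-\frac{dA}{4\pi t}-\alpha^+\Big)+\dot\tau\Big(k_t^-d^2x-\frac{dA}{4\pi t}-\alpha^-\Big).$$
Each term is integrable, since $\alpha^\pm=O(|x|^{\varepsilon-2})\,d^2x$ near the cone points. We obtain
$$Y_u(t)=\frac1{4\pi t}\int\dot\varphi\,dA-\frac12I_u+\int\mathcal E_t,\qquad I_u:=\frac1{12\pi}\int\dot\varphi\,R-\frac1\pi\int\dot\vartheta\,F.\tag{11}$$

**Proposition 8.** On compact subsets of $X^\circ$, $\mathcal E_t=O(t)$. Suppose that two deformations, possibly on different surfaces, have cone points with the same $(\beta,\delta)$. Identify small discs $U$ around these points by the coordinates in (7). Then, for some $\eta>0$,
$$\int_U\mathcal E_t-\int_U\tilde{\mathcal E}_t=O(t^\eta)\qquad(t\to0).$$
Both estimates are uniform in $u$.

*Proof.* Tildes refer to the second deformation. The letters $\gamma,a,b$ denote the common values at the parameter $u$. All constants are uniform in $u$. Put
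$$\eta_0=\min\Big(\frac14,\ \min_u\frac{\varepsilon}{4\gamma}\Big),\qquad\eta=\frac{\min(\eta_0,\varepsilon)}{20},\qquad\varrho=t^{(1/2-\eta)/\gamma},\qquad U_t=\{|x|<\varrho\}.$$
Then $\varrho^\varepsilon\le t^{\eta_0}$.

*Step 1: away from the tip.* We use Kac's principle of not feeling the boundary, in the following form. Suppose two nonnegative self-adjoint operators act on $C_c^\infty(O)$ as the same Laplace-type operator, for an open set $O$. Then the difference $d_t$ of their heat kernels is $O(t)$ on compact subsets of $O\times O$, for $t\le1$. The constant depends only on the sets and on ellipticity and $C^\infty$ bounds for the coefficients on $O$.

To see this, let $f\in L^2(O)$. The function $\int d_t(\cdot,y)f(y)\,d^2y$, extended by zero to $t<0$, solves the heat equation on $\mathbb R\times O$. Its $L^2(O)$-norm is at most $2\|f\|$. Interior parabolic estimates bound it by $Ct\|f\|$ on compact subsets, so $\|d_t(x,\cdot)\|_{L^2(O)}\le Ct$. The same argument applied to $\overline{d_t(x,\cdot)}$ gives the pointwise bound.

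Comparing with a smooth pair on a closed surface, we obtain (10) on compact subsets of $X^\circ$. This proves the first assertion.

Near the cone point, substitute $x=r\hat x$ with $1/2<|\hat x|<2$. By (7) and (9), $\mathcal D=r^{-\gamma}\hat{\mathcal D}$, where $\hat{\mathcal D}$ is uniformly elliptic with coefficients bounded in $C^\infty$. So the remainder in (10) is $O(t|x|^{-2\gamma-2})\,d^2x$ whenever $|x|^{2\gamma}\ge t$. Since $|V|\le C(1+|\log|x||)$,
$$\int_{U\setminus U_t}|\mathcal E_t|\le Ct\varrho^{-2\gamma}|\log t|=Ct^{2\eta}|\log t| .$$
The same holds for $\tilde{\mathcal E}_t$.

On $U_t$, the terms containing $\alpha^\pm$ contribute $O(\varrho^\varepsilon|\log t|)$. By (7), the area terms of the two deformations differ by
$$O(t^{-1}\varrho^{2\gamma+\varepsilon}|\log t|)=O(t^{\eta_0-2\eta}|\log t|).$$
It remains to prove
$$\operatorname{Tr}\big(1_{U_t}Ve^{-t\mathcal D^2}\big)-\operatorname{Tr}\big(1_{U_t}\tilde Ve^{-t\tilde{\mathcal D}^2}\big)=O(t^\eta).\tag{12}$$

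*Step 2: Schatten bounds at the tip.* Fix a smooth cutoff $\chi$ equal to $1$ on $|x|\le1$ and supported in $|x|<2$. Put $\chi_r=\chi(x/r)$. Multiplication by $\chi_r$ preserves the core and has a bounded commutator with $D$. Hence it preserves $\operatorname{Dom}D$ and, by duality, $\operatorname{Dom}D^*$. Also $\|[\mathcal D,\chi_r]\|\le Cr^{-\gamma}$.

On the disc $|x|<64\varrho$, let $\Lambda_0$ be the operator with kernel $e^{\sigma(x)+\tau(y)}/(2\pi(x-y))$, and put $\Lambda=\begin{pmatrix}0&\Lambda_0\\\Lambda_0^*&0\end{pmatrix}$. Lemma 5 gives
$$\|\Lambda\|_3\le Ct^{1/2-\eta},\qquad\||x|^{-\varepsilon}\Lambda\|_3\le C\varrho^{-\varepsilon}t^{1/2-\eta}.$$
For $r\le16\varrho$ we claim that $\chi_r=\Lambda\mathcal D\chi_r$ on $\operatorname{Dom}\mathcal D$.

On $\operatorname{Dom}D$ this is the Cauchy–Pompeiu formula, extended from the core by closure. For $w\in\operatorname{Dom}D^*$, take $f$ smooth and compactly supported in the punctured disc. Then $\chi_{2r}\Lambda_0f$ lies in the core, and $D\chi_{2r}\Lambda_0f=f$ on $\operatorname{supp}\chi_r$. So $\langle\chi_rw,f\rangle=\langle D^*\chi_rw,\Lambda_0f\rangle$, which proves the claim.

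The operators $\Phi_l=(\sqrt t\,\mathcal D)^le^{-t\mathcal D^2}$ are bounded uniformly in $t$. The claim gives
$$\chi_r\Phi_l=\big(t^{-1/2}\Lambda\chi_r\big)\,\chi_{2r}\Phi_{l+1}+\big(\Lambda[\mathcal D,\chi_r]\big)\,\chi_{2r}\Phi_l .$$
For $\varrho\le r\le16\varrho$, both factors in parentheses have $\mathfrak S_3$-norm $O(t^{-\eta})$. Start from $r=\varrho$, $l=0$, and iterate three or four times. Hölder's inequality for Schatten classes yields
$$\begin{gathered}\|1_{U_t}e^{-t\mathcal D^2}\|_1\le Ct^{-3\eta},\qquad\||x|^{-\varepsilon}1_{U_t}e^{-t\mathcal D^2}\|_1\le C\varrho^{-\varepsilon}t^{-3\eta},\\ \|1_{U_t}e^{-t\mathcal D^2}\|_{3/4}\le Ct^{-4\eta}.\end{gathered}\tag{13}$$
The same bounds hold for $\tilde{\mathcal D}$.

*Step 3: comparison in operator norm.* Put $r=t^{1/(4\gamma)}\ge\varrho$. Regard $J=\chi_r$ as a map from the second Hilbert space to the first. By (7), $M:=W\tilde W^{-1}=1+O(t^{\eta_0})$ on $\operatorname{supp}J$.

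The operator $MJ$ maps $\operatorname{Dom}\tilde{\mathcal D}$ into $\operatorname{Dom}\mathcal D$, and $\mathcal DMJ=M^{-1}\tilde{\mathcal D}J$. Indeed, $M$ matches the parts of the two cores supported in $U$, so the assertion for $D$ follows from (9) by closure. It also holds with the two deformations exchanged, and the assertion for $D^*$ then follows by duality.

Put $\mathcal A=\sqrt t\,\mathcal D$. On $\operatorname{Dom}\tilde{\mathcal D}$ we have
$$(\mathcal A-z)MJ=M^{-1}J(\tilde{\mathcal A}-z)+M^{-1}[\tilde{\mathcal A},J]+z(M^{-1}-M)J .$$
Here $\|[\tilde{\mathcal A},J]\|\le Ct^{1/4}$. Multiplying by the two resolvents, we get for $|\operatorname{Im}z|=1$
$$\|J(\tilde{\mathcal A}-z)^{-1}-(\mathcal A-z)^{-1}J\|\le C(1+|z|)\,t^{\eta_0}.$$
Integrate against $e^{-z^2}$ along the lines $\operatorname{Im}z=\pm1$. Since $J=1$ on $U_t$, the operator
$$E=1_{U_t}e^{-t\mathcal D^2}1_{U_t}-1_{U_t}e^{-t\tilde{\mathcal D}^2}1_{U_t}$$
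has norm $O(t^{\eta_0})$. Together with (13), this gives
$$\|E\|_1\le\|E\|^{1/4}\,\|E\|_{3/4}^{3/4}\le Ct^{\eta_0/4-3\eta}\le Ct^{2\eta}.$$

*Step 4: inserting $V$.* Both $V$ and $\tilde V$ equal $V_*\log|x|+O(|x|^\varepsilon)$, with the same constant matrix $V_*$. By (13), the $O(|x|^\varepsilon)$ terms contribute $O(t^{\eta_0-3\eta})$ to (12).

On $t\varrho\le|x|<\varrho$, the logarithmic terms contribute at most $C|\log t|\,\|E\|_1$.

On $|x|<t\varrho$ we have $|\log|x||\le C|\log t|\,(t\varrho)^\varepsilon|x|^{-\varepsilon}$. By (13), this region contributes $O(t^{\varepsilon-3\eta}|\log t|)$.

All these errors are $O(t^{2\eta}|\log t|)$, which proves (12). ∎

## 6. The spindle

For $|\delta|<(1+\gamma)/2$, let $\Sigma(\gamma,\delta)$ be $\mathbb P^1$ with $L=K^{1/2}$ and, in the frame $(dx)^{1/2}$,
$$\varphi=\beta\log|x|-\log(1+|x|^{2\gamma}),\qquad\vartheta=\delta\log|x| .$$
In the coordinate $1/x$ the same formulas hold with $-\delta$ in place of $\delta$. There are no zero modes. The family $\Sigma(1+u\beta,u\delta)$ is a deformation starting from a round sphere.

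**Lemma 9.**

1. The eigenvalues of $\Delta$ on $\Sigma(\gamma,\delta)$, with multiplicity, are $4(a+l+\gamma l')^2$ and $4(b+l+\gamma l')^2$ for integers $l,l'\ge0$.
2. Along the deformation, $\mathcal E_t$ is invariant under $x\mapsto1/\bar x$, and $I_u=-\beta/6$.

*Proof.* Use the coordinate $z=\log x=y+i\psi$ and the frame $(dz)^{1/2}$. Sections become antiperiodic in $\psi$, and
$$e^\varphi=\rho(y):=\frac1{2\cosh\gamma y},\qquad\vartheta=\delta y.$$
On the mode $e^{ik\psi}$, with $k\in\mathbb Z+\frac12$, the operator $D$ acts as $e^{-\tau}(\partial_y-k)e^{-\sigma}$.

For compactly supported data, the solution lying in the core is the one holomorphic at both poles. For $k>0$ it vanishes near $y=+\infty$, and for $k<0$ it vanishes near $y=-\infty$. So on this mode $D^{-1}$ is the operator $T_k$ with kernel
$$\rho(y)^{1/2}e^{(k+\delta)(y-y')}\rho(y')^{1/2}\times\begin{cases}-1_{y<y'},&k>0,\\ \phantom{-}1_{y>y'},&k<0.\end{cases}$$
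The reflection $\iota:y\mapsto-y$ satisfies $\iota T_k\iota=T_k^*$. Thus it exchanges $D$ with $D^*$. It also exchanges $\dot\sigma$ with $\dot\tau$. Since $F=0$, this proves the invariance of $\mathcal E_t$.

Let $k=l+\frac12>0$, and put $w=(k+\delta)/\gamma+\frac12=(l+b)/\gamma$. The compact self-adjoint operator $H=-T_k\iota$ is given by
$$Hf(y)=\rho(y)^{1/2}e^{(k+\delta)y}\int_{-\infty}^{-y}\rho(y')^{1/2}e^{(k+\delta)y'}f(y')\,dy'.$$
Put $\xi=e^{2\gamma y}/(1+e^{2\gamma y})$. Then $\iota$ sends $\xi$ to $1-\xi$, and
$$\rho\,e^{2(k+\delta)y}\,dy=\frac1{2\gamma}\,\xi^{w-1}(1-\xi)^{-w}\,d\xi.$$
Write $f=\rho^{1/2}e^{(k+\delta)y}(1-\xi)^wP(\xi)$. Then $\|f\|^2=\frac1{2\gamma}\int_0^1|P|^2\xi^{w-1}(1-\xi)^w\,d\xi$, so polynomials $P$ are dense. In terms of $P$, the operator $H$ acts by
$$\xi^{l'}\longmapsto\frac{(1-\xi)^{l'}}{2\gamma(w+l')}.$$
It is self-adjoint and preserves the filtration by degree. The orthogonal polynomials therefore form an eigenbasis, with eigenvalues $(-1)^{l'}/\big(2(b+l+\gamma l')\big)$. Their absolute values are the singular values of $T_k$. For $k<0$, reflection reduces to the same computation with $\delta$ replaced by $-\delta$, that is, with $a$ in place of $b$. This proves part 1.

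Along the deformation, with $\gamma=1+u\beta$, we have $\dot\varphi=-\beta y\tanh\gamma y$ and $R=\gamma^2\cosh^{-2}(\gamma y)\,dy\,d\psi$. Hence
$$I_u=-\frac\beta6\int_{\mathbb R}\frac{y\tanh y}{\cosh^2y}\,dy=-\frac\beta6 .\qquad∎$$

The zeta function of the spindle is thus $\zeta_{\gamma,\delta}(s)=4^{-s}\big(\zeta_2(2s,a)+\zeta_2(2s,b)\big)$. We use the standard value
$$\zeta_2(0,w)=\frac1{2\gamma}\Big[\Big(w-\frac{1+\gamma}2\Big)^2-\frac{1+\gamma^2}{12}\Big],$$
and the fact that $\zeta_2(s,1)=\zeta_R(s-1)$ when $\gamma=1$. They give
$$\zeta_{\gamma,\delta}(0)-\zeta_{1,0}(0)=\frac{\delta^2-\beta^2/12}\gamma,\qquad-\frac12\big(\zeta_{\gamma,\delta}'(0)-\zeta_{1,0}'(0)\big)+\frac\beta{12}=C(\gamma,\delta).\tag{14}$$

## 7. Proof of Theorem 1

**The case $p_j=q_j=0$.** At each $P_j$, rescale the coordinate and the frame so that $\varphi_0(0)=\vartheta_0(0)=0$. Then $\varphi_u=\varphi_0+up$ and $\vartheta_u=\vartheta_0+uq$ satisfy (7). This family is a deformation, because $\Omega$ is convex and contains $(1,1)$.

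Let a superscript $j$ refer to the spindle deformation ending at $\Sigma(\gamma_j,\delta_j)$. By Lemma 9, the two poles of this spindle contribute equally to $\int\mathcal E_t^j$. Proposition 8 therefore gives
$$\int_X\mathcal E_t-\frac12\sum_j\int_{\mathbb P^1}\mathcal E^j_t=O(t^\eta).$$
By (11) and Lemma 9, uniformly in $u$,
$$Y_u(t)-\frac12\sum_jY_u^j(t)=\frac{c_u}t-\frac12\Big(I_u+\sum_j\frac{\beta_j}{12}\Big)+O(t^\eta),$$
with $c_u$ bounded. Insert this into (8), and note that $2s/\Gamma(s)=2s^2+O(s^3)$. It follows that
$$\zeta^{(1)}(s)-\zeta^{(0)}(s)-\frac12\sum_j\big(\zeta_{\gamma_j,\delta_j}(s)-\zeta_{1,0}(s)\big)$$
continues meromorphically to $\operatorname{Re}s>-\eta$ and vanishes at $s=0$. Its derivative there is
$$-\int_0^1\big(I_u+2\operatorname{Tr}V\Pi\big)\,du-\sum_j\frac{\beta_j}{12}.$$

The smooth and spindle zeta functions are meromorphic and regular at $0$. Hence so is $\zeta=\zeta^{(1)}$, in that half-plane. Formula (4) follows from (14), since (10) and Riemann–Roch give $\zeta^{(0)}(0)=(g-1)/6-(h^0+h^1)/2$.

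By Lemma 7, the term $2\operatorname{Tr}V\Pi$ is the variation of the Gram determinants. Using (14) again,
$$\log\frac{Q_L(m,h)}{Q_L(m_0,h_0)}=\int_0^1I_u\,du+\sum_jC(\gamma_j,\delta_j).$$
Here $\dot\varphi=p$ and $\dot\vartheta=q$, and the curvature forms are affine in $u$. So $\int_0^1I_u\,du$ is the first line on the right of (5). This proves (5) when $p_j=q_j=0$. Taking $n=0$, it also proves (5) for two smooth pairs.

**The general case.** Choose smooth functions $f,k$ on $X$ with
$$f(P_j)=p_j/\gamma_j,\qquad k(P_j)=q_j-\delta_jp_j/\gamma_j .$$
Consider the smooth pair $\varphi_*=\varphi_0+f$, $\vartheta_*=\vartheta_0+k$. Its distance to $P_j$ is asymptotic to $e^{f(P_j)}r_j$. Relative to this pair, the constants $p_j$ and $q_j$ therefore vanish.

Apply the case already proved to pass from $(m_0,h_0)$ to this pair, and then from this pair to $(m,h)$. Green's formula gives
$$\int(p-f)(R+R_*)+\int f\,(R_*+R_0)=\int p\,(R+R_0)-2\pi\sum_j\beta_jf(P_j).$$
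The same identity holds with $q,k,F,\delta_j$ in place of $p,f,R,\beta_j$. Adding the two formulas thus produces the extra terms $\sum_j\big(\delta_jk(P_j)-\beta_jf(P_j)/12\big)$. These are exactly the terms containing $p_j$ and $q_j$ in (5). ∎

## 8. Proofs of Theorem 2 and the corollaries

### Proof of Theorem 2

Let $m_0$ be the metric in (1). Write $L$ as a spin bundle tensored with a flat unitary bundle, and let $h_0$ be the induced metric. Then $F_0=0$.

The function $\vartheta-\vartheta_0$ is harmonic on $X^\circ$, so $\sum_j\delta_j=0$. It equals the function $q$ of the theorem up to a constant, and that constant does not affect (6). Taking $q=\vartheta-\vartheta_0$, the definitions give $q_j^*=q_j-\delta_jp_j/\gamma_j$. Put
$$\mathcal L=\frac1{24\pi}\int p\,(R+R_0)-\sum_j\frac{\beta_jp_j}{12\gamma_j}.$$
Theorem 1 gives
$$\log\frac{Q_L(m,h)}{Q_L(m_0,h_0)}=\mathcal L+\sum_j\big(\delta_jq_j^*+C(\gamma_j,\delta_j)\big).$$
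For the trivial bundle with $|1|_h=1$ we have $\vartheta=\varphi/2$, $a_j=1$ and $Q=\mathcal Z$. Theorem 1 then gives
$$\log\frac{\mathcal Z(m)}{\mathcal Z(m_0)}=-2\mathcal L+\sum_jC(\gamma_j,\beta_j/2).$$
The term $\mathcal L$ cancels in $Q_L\mathcal Z^{1/2}$. It therefore suffices to prove (6) for $(m_0,h_0)$. If $N:=h^0(L)=0$, this is (1).

Suppose $N>0$, and put $\alpha=\pi\sum_{k,l}\xi_k(\operatorname{Im}\mathbb B)^{-1}_{kl}\bar\omega_l$. The operator $\bar\partial+t\alpha$ defines a flat unitary twist $L_t$ of $L$, whose class is shifted by $\pm t\xi$ in the Jacobian. Thus $|\theta_{L_t}(0)|=|\theta_L(\pm t\xi)|(1+O(t))$. By Riemann's singularity theorem, this vanishes to order exactly $N$ for generic $\xi$. So (1) applies to $L_t$ for small $t\ne0$.

Exactly $N$ eigenvalues of $(D_0+2t\alpha)^*(D_0+2t\alpha)$ tend to zero. To first order in $t$, their square roots are the singular values of the compression of $2t\alpha$ to a map $\ker D_0\to\ker D_0^*$. Since $\frac i2\int\omega_k\wedge\bar\omega_l=\operatorname{Im}\mathbb B_{kl}$, the product of these eigenvalues, divided by $t^{2N}$, tends to
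$$\frac{\big|\det\big(2\pi\sum_kc_{ij}^k\xi_k\big)\big|^2}{\det\langle s_i,s_j\rangle\,\det\langle s^\vee_i,s^\vee_j\rangle}.$$
The regularized product of the remaining eigenvalues is continuous at $t=0$ [Q].

Divide (1) for $L_t$ by $t^{2N}$ and let $t\to0$. The right side has a nonzero limit, so the determinant in the numerator above is nonzero. Dividing by it shows that $\Theta(L)$ is well defined and that (6) holds. ∎

### Proof of Corollary 3

There are $2g-2$ cone points, each with $\gamma=2$ and $\delta=0$. For $\gamma=2$, counting multiplicities gives
$$\zeta_2(s,\tfrac32)=\big(2^{s-2}-\tfrac12\big)\zeta_R(s-1)+2^{-s-2}\big(\zeta_H(s,\tfrac34)-\zeta_H(s,\tfrac14)\big)$$
and $\zeta_2(s,1)+\zeta_2(s,2)=\zeta_R(s-1)$. By Lerch's formula $\zeta_H'(0,w)=\log\Gamma(w)-\frac12\log2\pi$,
$$\Xi(\tfrac32)=-\tfrac14\zeta_R'(-1)+\tfrac5{48}\log2-\tfrac14\log\frac{\Gamma(1/4)}{\Gamma(3/4)},\qquad\Xi(1)+\Xi(2)=\zeta_R'(-1).$$
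Hence
$$B(2,0)^2=2^{-5/12}\,e^{6\zeta_R'(-1)+1/4}\,\frac{\Gamma(1/4)}{\Gamma(3/4)}.$$
By (4), $\zeta(0)=(g-1)/8$. So $\det\Delta_S=\det(\Delta/4)=2^{-(g-1)/4}\det\Delta$. Theorem 2 now gives $c=\big(2^{-1/4}c_*B(2,0)^2\big)^{g-1}$, which is the stated value. ∎

### Proof of Corollary 4

Let $m_0$ be the Arakelov metric and $\mu$ the canonical volume form. Let $h_0$ be a metric on $L$ whose curvature is a multiple of $\mu$. Let $\ell$ be the logarithm of the Arakelov Green function with pole at $P_1$, so that $\int\ell\mu=0$ and $\ell=\log r_1+o(1)$.

The metric $e^{2\ell}h_0$ is smooth on $L(P_1)$. The insertion theorem, as stated in the introduction of [W], says
$$2\pi\,|s_0(P_1)|^2\,Q_{L(P_1)}(m_0,e^{2\ell}h_0)=Q_L(m_0,h_0).$$
In our coordinate and frame, $|s_0(P_1)|^2=e^{2\vartheta_0(0)+\varphi_0(0)}$.

Now compare (5) for the two bundles. Passing to $L(P_1)$ replaces $q$ by $q-\ell$ and $\delta_1$ by $\delta_1-1$. Both forms $F_0$ are multiples of $\mu$. By Green's formula, the second integral term changes by $-q_1+\sum_{j>1}\delta_j\ell(P_j)$. The sum $\sum_j\delta_jq_j$ changes by $-q_1-\sum_{j>1}\delta_j\ell(P_j)$.

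We have $p_1=-\gamma_1\varphi_0(0)$ and $q_1=-\vartheta_0(0)-\delta_1\varphi_0(0)$. Apart from the constant $C$, the total change is therefore
$$-2q_1-(1-2\delta_1)\,p_1/\gamma_1=2\vartheta_0(0)+\varphi_0(0).$$
This cancels $|s_0(P_1)|^2$, so the ratio equals $\frac1{2\pi}\exp\big(C(\gamma_1,\delta_1-1)-C(\gamma_1,\delta_1)\big)$.

Finally, $\zeta_2(s,w)-\zeta_2(s,w+1)=\gamma^{-s}\zeta_H(s,w/\gamma)$ gives
$$\Xi(w)-\Xi(w+1)=\big(\tfrac w\gamma-\tfrac12\big)\log\gamma+\log\Gamma\big(\tfrac w\gamma\big)-\tfrac12\log2\pi .$$
Apply this with $w=a_1=\gamma_1\nu$ and with $w=b_1-1=\gamma_1(1-\nu)$, and use $(1-2\delta_1)/\gamma_1=2\nu-1$. The stated formula follows. ∎

**A check.** At a simple zero of $\omega$ we have $\gamma=2$ and $\nu=3/4$, so the factor in Corollary 4 is $\Gamma(3/4)/(\pi\Gamma(1/4))$. By (4), replacing $\Delta$ by $\Delta/4$ multiplies it by $\sqrt2$. The product over all $2g-2$ zeros is $(\Gamma(3/4)/\pi)^{4(g-1)}$. This is the value of the ratio $W_{3/2}/W_{1/2}$ that [KK2] obtains independently by scattering theory.
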